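\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{questionx}[theoremx]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\newLyu}{\widetilde{\lambda}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\InjDim}{inj.dim}

\begin{document}

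\title[Lyubeznik numbers via a lift of Frobenius]{Lyubeznik numbers in mixed characteristic\\ via a lift of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hern\'andez, N\'u\~nez-Betancourt, P\'erez, and Witt that, for a finitely generated $\ZZ$-algebra $R$ and almost every prime $p$, the local rings of $R/pR$ have equal standard and mixed characteristic Lyubeznik numbers. The proof rests on the substitution $x_i\mapsto x_i^{p^e}$ and a change of rings. It uses no $F$-modules, no $D$-modules, and no finiteness theorem for local cohomology. We also give direct proofs of the refined form of their theorem, of their bound on injective dimension, and of their negative answer to Lyubeznik's question.
\end{abstract}

\maketitle

\section{Introduction}

Local cohomology modules are seldom finitely generated, but over a regular ring their injective resolutions are often tightly controlled. If $(T,\m)$ is a regular local ring containing a field and $M=H^j_\ideala(T)$ is nonzero, then theorems of Huneke and Sharp \cite{HS} and of Lyubeznik \cite{Lyu93} assert the following.
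\begin{enumerate}
\item \label{P1} Each Bass number of $M$ is finite.
\item \label{P2} $\InjDim_T M\leq\dim\Supp_T M$.
\item \label{P3} Each module $H^i_\m(M)$ is injective.
\end{enumerate}
Property \eqref{P1} persists in unramified mixed characteristic \cite{Lyu00}. Hern\'andez, N\'u\~nez-Betancourt, P\'erez, and Witt \cite{HNPW} compared the Bass numbers that arise in the two settings, and examined \eqref{P2} and \eqref{P3} in mixed characteristic. Our main purpose is to simplify the proof of their comparison theorem. We then treat their theorems on injective dimension. The statements below are lettered as in \cite{HNPW}.

\subsection{Comparing Lyubeznik numbers}

Let $A=T/\ideala$, where $T$ is a regular local ring with residue field $\kk$, and consider the number
\[
\dim_\kk\Ext^i_T\bigl(\kk,H^{\dim T-j}_\ideala(T)\bigr).
\]
When $T$ contains a field, this is the \emph{Lyubeznik number} $\lambda_{i,j}(A)$ of \cite{Lyu93}. When $T$ is unramified of mixed characteristic, it is the \emph{mixed characteristic Lyubeznik number} $\newLyu_{i,j}(A)$ of \cite{NW}. Each is independent of the presentation and is unchanged by completion. A local ring of characteristic $p$ has invariants of both kinds.

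\begin{questionx}[\cite{HNPW}]
When is $\newLyu_{i,j}(A)=\lambda_{i,j}(A)$ for all $i$ and $j$?
\end{questionx}

Equality holds for Cohen--Macaulay rings, but not in general \cite{NW}. The main theorem confines the failures in any arithmetic family to finitely many characteristics.

\begin{theoremx}[cf.\ Theorem \ref{main}]\label{B}
Let $R$ be a finitely generated $\ZZ$-algebra. For all but finitely many prime integers $p$, every localization $A$ of $R/pR$ at a prime ideal satisfies $\newLyu_{i,j}(A)=\lambda_{i,j}(A)$ for all $i,j\geq0$.
\end{theoremx}

Write $R=S/I$, with $S$ a polynomial ring over $\ZZ$. The proof in \cite{HNPW} depends on the finiteness of the set
\[
W=\{\,p \text{ prime} : p \text{ is a zero divisor on } H^j_I(S)\text{ for some } j\,\}.
\]
This finiteness is a theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang \cite{BBLSZ}. Its proof uses $F$-modules and a result on generators of $D$-modules \cite[Corollary 4.4]{ABL}, which in turn uses Frobenius descent and a finite length theorem. For $p\notin W$, the Bass numbers are then compared in \cite{HNPW} by an inductive count, which requires knowing that they are finite.

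Our proof bypasses all of these steps. By Rees's change of rings lemma, it is enough that $p$ act \emph{surjectively} on the modules $H^j_{I+pS}(S)$. This is a weaker condition than $p\notin W$, and it can be checked modulo powers of $p$. Modulo a power of $p$, the substitution $x_i\mapsto x_i^{p^e}$ does not change the radical of $I$, and it reduces the question to a single Koszul complex. The whole argument is contained in Section \ref{prelim} and Subsections \ref{lemmas} and \ref{proofB}.

The closest earlier work is that of Singh and Walther \cite[Theorem 3.1]{SW}, from which we take this use of the substitution. They lift local cohomology classes from $S/pS$ to $S/p^2S$. Our observation is that the same method lifts them to every $S/p^mS$, and that this already yields Theorem \ref{B}.

The refined statement \cite[Theorem 4.5]{HNPW} takes $W$ as the exceptional set and includes a third invariant; it is our Theorem \ref{refined}. To recover it in full without quoting \cite{BBLSZ}, we prove in Section \ref{torsion}, by linear algebra, that $W$ is finite. Theorem \ref{B} does not depend on that section.

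\subsection{Injective dimension}

The second subject of \cite{HNPW} is the following question.

\begin{questionx}[Lyubeznik \cite{Lyu93,Lyu00}]
Do \eqref{P2} and \eqref{P3} hold over every regular local ring?
\end{questionx}

\begin{theoremx}[cf.\ Theorems \ref{finite} and \ref{positive}]\label{D}
Let $I$ be an ideal of a polynomial ring $S$ over $\ZZ$. If $Q\in\Supp_S H^j_I(S)$ contains no member of the finite set $W$, then $H^j_I(S)_Q$ satisfies \eqref{P2}.
\end{theoremx}

\begin{theoremx}[cf.\ Theorem \ref{negative}]\label{E}
For every prime $p$, some power series ring $T$ over the $p$-adic integers has a monomial ideal $I$ for which $H^4_I(T)$ violates both \eqref{P2} and \eqref{P3}.
\end{theoremx}

Theorem \ref{D} follows from the equal characteristic case by the same change of rings. Theorem \ref{E} is proved in \cite{HNPW} for $p=2$ and Reisner's ideal. Datta, Switala, and Zhang \cite[Proposition 4.5]{DSZ} reproved that case by identifying the module as a direct limit of Ext modules, using a theorem of Lyubeznik on the transition maps. We instead read the module off the \v{C}ech complex, by Musta\c{t}\u{a}'s method \cite[\S2]{Mus} with integer coefficients. The further results of \cite{HNPW} on iterated local cohomology are neither used nor reproved here.

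\section{Local cohomology and change of rings}\label{prelim}

Throughout, $S=\ZZ[x_1,\dots,x_n]$, and $I$ is the ideal generated by a sequence $\f=f_1,\dots,f_r$ of nonzero elements. We write $M[p]$ for the kernel of multiplication by $p$ on a module $M$.

\subsection{Koszul and \v{C}ech complexes}

For $\sigma\subseteq\{1,\dots,r\}$, put $f_\sigma=\prod_{i\in\sigma}f_i$. The modules $H^j_I(M)$ are the cohomology of the \v{C}ech complex, whose terms are $\check C^j(\f;M)=\bigoplus_{|\sigma|=j}M_{f_\sigma}$. The Koszul complex $K^\bullet(\f;M)$ has a copy of $M$ for each $\sigma$, and its cohomology is denoted $H^j(\f;M)$. If $\f^t=f_1^t,\dots,f_r^t$, then the maps $u\mapsto u/f_\sigma^t$ identify $\check C^\bullet(\f;M)$ with the direct limit of the complexes $K^\bullet(\f^t;M)$.

Local cohomology commutes with flat base change, and there is a natural exact sequence
\begin{equation}\label{les}
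\cdots\to H^{j-1}_I(M)[1/p]\to H^j_{I+pS}(M)\to H^j_I(M)\to H^j_I(M)[1/p]\to\cdots.
\end{equation}
In particular, $H^j_{I+pS}(M)=H^j_I(M)$ if a power of $p$ kills $M$. See \cite{BS} for these facts.

\subsection{Change of rings}

The next lemma goes back to Rees \cite{Rees}.

\begin{lemma}\label{rees}
Let $(T,\m,\kk)$ be a local ring, let $p\in\m$ be a nonzerodivisor, and put $\Tbar=T/pT$. Let $M$ be any $T$-module.
\begin{enumerate}
\item[(a)] If $pM=M$, then $\Ext^i_T(\kk,M)\cong\Ext^i_{\Tbar}(\kk,M[p])$ for all $i$.
\item[(b)] If $M[p]=0$, then $\Ext^i_T(\kk,M)\cong\Ext^{i-1}_{\Tbar}(\kk,M/pM)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E^\bullet$ be an injective resolution of $M$. Then $N^\bullet=\Hom_T(\Tbar,E^\bullet)$ is a complex of injective $\Tbar$-modules, and $\Hom_T(\kk,E^\bullet)=\Hom_{\Tbar}(\kk,N^\bullet)$. The cohomology of $N^\bullet$ is $\Ext^\bullet_T(\Tbar,M)$, which is $M[p]$ in degree zero, $M/pM$ in degree one, and zero otherwise. In case (a), $N^\bullet$ is therefore an injective resolution of $M[p]$. In case (b), the injection $N^0\to N^1$ splits off, and what remains is an injective resolution of $M/pM$ starting in degree one.
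\end{proof}

\section{On the equality of the two kinds of Lyubeznik numbers}

Fix a prime integer $p$, and set $J=I+pS$.

\subsection{Preliminary results}\label{lemmas}

The case $m=2$ of the following lemma is \cite[Theorem 3.1]{SW}.

\begin{lemma}\label{lift}
If $p$ is a nonzerodivisor on $H^j(\f;S)$, then the reduction map
\[
\rho_m\colon H^{j-1}_J(S/p^mS)\to H^{j-1}_J(S/pS)
\]
is surjective for every $m\geq1$.
\end{lemma}

\begin{proof}
Both modules may be computed from the \v{C}ech complex on $\f$. Thus a class $\eta$ in the target comes from $H^{j-1}(\f^q;S/pS)$ for some power $q$ of $p$. Put
\[
g_i=f_i(x_1^q,\dots,x_n^q),\qquad\text{so that}\qquad g_i\equiv f_i^q \pmod p.
\]
As $p$ is nilpotent in $(S/p^mS)_{f_\sigma}$, the element $g_\sigma$ is a unit of this ring. Hence $s\mapsto s/g_\sigma$ defines a map of complexes $K^\bullet(\g;S)\to\check C^\bullet(\f;S/p^mS)$, and we obtain a commutative square
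\[
\begin{CD}
H^{j-1}(\g;S) @>>> H^{j-1}(\g;S/pS)=H^{j-1}(\f^q;S/pS)\\
@VVV @VVV\\
H^{j-1}_J(S/p^mS) @>{\rho_m}>> H^{j-1}_J(S/pS).
\end{CD}
\]
Since $S$ is free over $\ZZ[x_1^q,\dots,x_n^q]$, the complex of abelian groups $K^\bullet(\g;S)$ is a direct sum of copies of $K^\bullet(\f;S)$. So $p$ is a nonzerodivisor on $H^j(\g;S)$, which means that the top arrow is surjective. It follows that $\eta$ lies in the image of $\rho_m$.
\end{proof}

The passage from such liftings to divisibility is formal. For support in a maximal ideal it appears in \cite[Proposition 3.3]{MQ}, in connection with the surjective elements of \cite{HMS}.

\begin{corollary}\label{divisible}
If $p$ is a nonzerodivisor on $H^j(\f;S)$, then $pH^j_J(S)=H^j_J(S)$.
\end{corollary}

\begin{proof}
Put $H=H^j_J(S)$, and let $\delta_m\colon H^{j-1}_J(S/p^mS)\to H$ be the connecting map of the sequence $0\to S\xrightarrow{p^m}S\to S/p^mS\to0$. The image of $\delta_1$ is $H[p]$. Multiplication by $p^m$, the identity, and reduction give a map from the sequence for $m+1$ to the sequence for $1$. Therefore $\delta_1\rho_{m+1}=p^m\delta_{m+1}$, and Lemma \ref{lift} shows that $H[p]\subseteq p^mH$ for all $m$.

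Since $p\in J$, each $h\in H$ is killed by some $p^m$. We show that $h\in pH$ by induction on $m$, the case $m=0$ being trivial. If $m\geq 1$, then $p^{m-1}h\in H[p]$, so $p^{m-1}h=p^mh'$ for some $h'\in H$. Then $h-ph'$ is killed by $p^{m-1}$, and so lies in $pH$.
\end{proof}

\subsection{Proof of the main theorem}\label{proofB}

Let $R=S/I$, and let $Q$ be a prime ideal of $S$ containing $J$. Set
\[
T=S_Q,\qquad \Tbar=T/pT,\qquad A=T/JT=(R/pR)_Q,\qquad d=\dim T,
\]
and let $\kk$ be the residue field of $T$. The ring $\Tbar$ is regular of characteristic $p$ and dimension $d-1$, so $T$ is an unramified regular local ring.

\begin{theorem}[cf.\ Theorem \ref{B}]\label{main}
All but finitely many primes $p$ are nonzerodivisors on every $H^j(\f;S)$. For each such $p$ and each $Q$ as above, $\newLyu_{i,j}(A)=\lambda_{i,j}(A)$ for all $i,j\geq0$.
\end{theorem}

\begin{proof}
The $\ZZ$-torsion submodule of $\bigoplus_jH^j(\f;S)$ is finitely generated over $S$, so it is killed by a single nonzero integer. This proves the first assertion.

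For such a prime, Corollary \ref{divisible} shows that $p$ acts surjectively on every $H^j_J(S)$, and hence on every $H^j_J(T)$. The long exact sequence of $0\to T\xrightarrow{p}T\to\Tbar\to0$ then gives $H^{d-j}_J(T)[p]\cong H^{d-1-j}_J(\Tbar)$. By Lemma \ref{rees}(a),
\[
\Ext^i_T\bigl(\kk,H^{d-j}_J(T)\bigr)\cong\Ext^i_{\Tbar}\bigl(\kk,H^{d-1-j}_J(\Tbar)\bigr).
\]
The dimensions of the two sides are $\newLyu_{i,j}(A)$ and $\lambda_{i,j}(A)$.
\end{proof}

This completes the proof of Theorem \ref{B}.

\subsection{The refined statement}

We keep the same notation.

\begin{theorem}[{cf.\ \cite[Theorem 4.5]{HNPW}}]\label{refined}
If $p\notin W$, then for all $i,j\geq0$,
\[
\lambda_{i,j}(A)=\newLyu_{i,j}(A)=\newLyu_{i+1,j+1}(R_Q).
\]
\end{theorem}

\begin{proof}
By \eqref{les}, each $H^j_J(S)$ is a quotient of $H^{j-1}_I(S)[1/p]$, so $p$ acts surjectively on it. The first equality follows exactly as in Theorem \ref{main}. Next, put $M=H^{d-1-j}_I(T)$. Since $p\notin W$, we have $M[p]=0$ and $M/pM\cong H^{d-1-j}_I(\Tbar)$. Lemma \ref{rees}(b) gives
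\[
\newLyu_{i+1,j+1}(R_Q)=\dim_\kk\Ext^{i+1}_T(\kk,M)=\dim_\kk\Ext^i_{\Tbar}(\kk,M/pM)=\lambda_{i,j}(A).\qedhere
\]
\end{proof}

\section{Finiteness of the set of torsion primes}\label{torsion}

We now prove that $W$ is finite, which is the polynomial case of \cite[Theorem 3.1(2)]{BBLSZ}. The idea of lifting classes by means of differential operators comes from that paper. We replace its appeal to $F$-module and $D$-module theory by a degree estimate and a descending chain of vector spaces. These are adapted from the elementary treatment of a single localization in \cite[Theorem 3.7]{ABL}.

Choose an integer $\ell$ with $\deg f_i\leq\ell$ for all $i$. Let $C=\check C^\bullet(\f;S)$, and let $B\subseteq C$ be the subcomplex whose component at $\sigma$ is
\[
\{\,s/f_\sigma : s\in S,\ \deg s\leq\ell|\sigma|\,\}.
\]
It is a bounded complex of finitely generated free abelian groups, so its cohomology has $p$-torsion for only finitely many $p$.

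\begin{theorem}\label{finite}
If a prime $p$ divides no $f_i$ and is a nonzerodivisor on $H^j(B)$, then it is a nonzerodivisor on $H^j_I(S)$. In particular, $W$ is finite.
\end{theorem}

\begin{proof}
The components of $C/pC$ are subrings of $\FF_p(x_1,\dots,x_n)$, and $B/pB$ is a subcomplex of $C/pC$. It suffices to lift each $(j-1)$-cocycle $z$ of $C/pC$ to a cocycle of $C$. Let $V$ be the finite-dimensional space of $(j-1)$-cocycles of $B/pB$. By hypothesis $H^{j-1}(B)\to H^{j-1}(B/pB)$ is onto, and coboundaries always lift, so every element of $V$ lifts to a cocycle.

For $q=p^e$, each $h\in\FF_p(x_1,\dots,x_n)$ has a unique expansion
\begin{equation}\label{expand}
h=\sum_{a\in\{0,\dots,q-1\}^n}x^a\,\kappa_{e,a}(h)^q.
\end{equation}
Call the maps $\kappa_{e,a}$ the \emph{Cartier operators of level $e$}. Such an operator $\kappa$ is additive, satisfies $\kappa(u^qh)=u\kappa(h)$, and takes polynomials of degree at most $N$ to polynomials of degree at most $N/q$. The operators of level $e+t$ are exactly the composites of one of level $e$ with one of level $t$, in either order.

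Every element of $(S/pS)_{f_\sigma}$ can be written with a power of $f_\sigma^q$ as denominator. Hence $\kappa$ preserves this ring, and acts componentwise as an endomorphism of the complex $C/pC$. For $q\geq m$,
\[
\kappa\Bigl(\frac{s}{f_\sigma^m}\Bigr)=\frac{\kappa(sf_\sigma^{q-m})}{f_\sigma}
\qquad\text{and}\qquad
\deg\kappa(sf_\sigma^{q-m})\leq\ell|\sigma|+\frac{\deg s-m\ell|\sigma|}{q}.
\]
Taking $m=1$ shows that $\kappa(V)\subseteq V$. For fixed $s$ and $m$, the last fraction is less than $1$ when $q$ is large. We may therefore choose $e_0$ so that every operator of level $e_0$ sends $z$ into $V$.

Let $V_t$ be the sum of the images of $V$ under the operators of level $t$. The chain $V\supseteq V_1\supseteq V_2\supseteq\cdots$ is constant from some index $t$ on. Put $e=e_0+t$ and $q=p^e$. Then $\kappa_{e,a}(z)\in V_t=V_e$ for all $a$. By \eqref{expand}, $z$ is a sum of cochains of the form
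\[
x^a\,\kappa_{e,b}(v)^q\qquad\text{with } v\in V,
\]
where powers are taken componentwise. It remains to lift each of these.

For $h\in S_{f_\sigma}$, let $\partial h$ be the coefficient of $(y_1\cdots y_n)^{q-1}$ in the Taylor series $h(x+y)\in S_{f_\sigma}[[y_1,\dots,y_n]]$. The map $\partial$ is additive and commutes with the localization maps, so it is an endomorphism of the complex $C$. Modulo $p$, it is linear over $q$-th powers, because $u(x+y)^q\equiv u(x)^q$ modulo $(p,y_1^q,\dots,y_n^q)$. Put $c=(q-1,\dots,q-1)$. Then $\partial(x^c)=1$, while $\partial$ kills the other monomials with all exponents less than $q$. Applying this to \eqref{expand} gives $\partial(x^{c-b}h)=\kappa_{e,b}(h)^q$ for $h\in(S/pS)_{f_\sigma}$. Consequently, if $\tilde v$ is a cocycle lifting $v$, then $x^a\partial(x^{c-b}\tilde v)$ is a cocycle lifting $x^a\kappa_{e,b}(v)^q$.
\end{proof}

\section{An affirmative answer to Lyubeznik's question at almost all primes}

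In this section we quote the bound \eqref{P2} for regular local rings containing a field; see \cite{HS} and \cite[Corollary 3.6]{Lyu93}.

\begin{theorem}[cf.\ Theorem \ref{D}]\label{positive}
Let $M=H^j_I(S)$. If $Q\in\Supp_SM$ contains no member of $W$, then $\InjDim M_Q\leq\dim\Supp M_Q$.
\end{theorem}

\begin{proof}
Let $P\subseteq Q$ be a prime ideal, let $T=S_P$, and let $\kk$ be its residue field. Injective dimension is detected by Bass numbers, and $\dim\Supp_T M_P\leq\dim\Supp M_Q$. So it suffices to show that $\Ext^i_T(\kk,M_P)\neq0$ implies $i\leq\dim\Supp_TM_P$.

If $P\cap\ZZ=0$, then $T$ contains $\QQ$ and \eqref{P2} applies. Otherwise, $P$ contains a prime $p\notin W$, and $M_P/pM_P\cong H^j_I(T/pT)$. Lemma \ref{rees}(b) and the bound \eqref{P2} over $T/pT$ give
\[
i-1\leq\dim\Supp_T(M_P/pM_P).
\]
The minimal primes of $\Supp_TM_P$ are associated to $M_P$, so none contains $p$. The right side is therefore at most $\dim\Supp_TM_P-1$.
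\end{proof}

\section{A negative answer to Lyubeznik's question at each prime}

Fix a prime $p$. Let $X$ be the space obtained by attaching a disk to a circle along the map $z\mapsto z^p$, so that $H^2(X;\ZZ)=\ZZ/p\ZZ$. These spaces were used in \cite[Example 5.11]{SW} to produce $p$-torsion in local cohomology. Let $\Gamma$ be a triangulation of $X$ with vertices $1,\dots,n$, and let $I\subseteq S$ be generated by the monomials
\[
f_\tau=\prod_{i\notin\tau}x_i,\qquad \tau\text{ a facet of }\Gamma.
\]

\begin{example}
For $p=2$, the space $X$ is the real projective plane. If we triangulate it with the facets
\[
125,\ 126,\ 134,\ 136,\ 145,\ 234,\ 235,\ 246,\ 356,\ 456,
\]
then $I$ is Reisner's ideal, with the ten generators listed in \cite[\S6]{HNPW}. In this case Theorem \ref{negative} below is \cite[Theorem 6.3]{HNPW}.
\end{example}

\begin{lemma}\label{module}
There is an isomorphism $H^4_I(S)\cong H^n_{(x_1,\dots,x_n)}(S/pS)$.
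\end{lemma}

\begin{proof}
We follow \cite[\S2]{Mus}. Let $\Sigma$ be the simplex whose vertices are the facets of $\Gamma$, and let $\Sigma_i$ be its face spanned by the facets containing $i$. For $a\in\ZZ^n$, put $\Sigma(a)=\bigcup_{a_i<0}\Sigma_i$. Given a nonempty set $\sigma$ of facets, the monomial $x^a$ lies in $S[f_\tau^{-1}:\tau\in\sigma]$ exactly when $\sigma$ is not a face of $\Sigma(a)$. So in positive cohomological degrees, the degree $a$ part of the \v{C}ech complex is the cochain complex of the pair $(\Sigma,\Sigma(a))$, shifted by one. Thus
\[
H^4_I(S)_a\cong H^3(\Sigma,\Sigma(a);\ZZ)\cong H^2(\Sigma(a);\ZZ)\cong H^2(\Gamma(a);\ZZ),
\]
where $\Gamma(a)$ is the subcomplex of $\Gamma$ induced on $\{i:a_i<0\}$. For the last step, note that $\Gamma(a)$ is the nerve of the cover of $\Sigma(a)$ by the simplices $\Sigma_i$. A finite complex covered by simplices is homotopy equivalent to the nerve of the cover \cite[Theorem 10.6]{Bj}.

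If all $a_i$ are negative, then $\Gamma(a)=\Gamma$, and the group is $\ZZ/p\ZZ$. Otherwise $\Gamma(a)$ is a proper closed subset of $X$, so it misses a point $w$ of the dense open disk. The restriction $H^2(X;\ZZ)\to H^2(\Gamma(a);\ZZ)$ is onto because $\dim X=2$. It is also zero, because it factors through $X\setminus\{w\}$, which deformation retracts to the circle. So the group vanishes.

Finally, between two degrees with all entries negative, multiplication by $x_i$ is the identity map of the cochain complex of the pair. Hence $H^4_I(S)$ is the module $\bigoplus_{a_1,\dots,a_n<0}\FF_p\,x^a$, which is $H^n_{(x_1,\dots,x_n)}(S/pS)$.
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{E}]\label{negative}
Let $(T,\m)$ be the completion of $S$ at $(p,x_1,\dots,x_n)$. Then $H^4_I(T)=H^0_\m H^4_I(T)$ has support $\{\m\}$ and injective dimension one.
\end{theorem}

\begin{proof}
By Lemma \ref{module} and flat base change, $H^4_I(T)\cong H^n_\m(T/pT)$. This module is nonzero, is supported only at $\m$, and is killed by $p$. It is not injective, since injective modules over a domain are divisible. As $T$ is regular of dimension $n+1$, the module $H^{n+1}_\m(T)$ is injective, and
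\[
0\to H^n_\m(T/pT)\to H^{n+1}_\m(T)\xrightarrow{\ p\ }H^{n+1}_\m(T)\to0
\]
is an injective resolution of length one.
\end{proof}

\end{document}
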